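\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=.8in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\load}{\mathrm{load}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\hg}{\widehat{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Randomly coloring planar graphs in optimal time\\ down to the reconstruction threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Glauber dynamics for $k$-colorings of an $n$-vertex planar graph of large maximum degree $\Delta$ mixes in $O(n\log n)$ steps whenever $k\ge(1+\eps)\Delta/\ln\Delta$. The implied constant is $O(1/\eps)$ and does not depend on $\Delta$ or $k$. The previous bound, due to Hayes, Vera and Vigoda, was $O(n^3\log^9 n)$ for $k>100\Delta/\log\Delta$. Both the mixing time and the leading constant in the number of colors are optimal, already for trees. The result extends to graphs of degeneracy $\Delta^{o(1)}$. We also exhibit planar graphs of bounded degree with mixing time $\exp(\Omega(\sqrt n))$ when $k\le(1/2-\eps)\Delta/\ln\Delta$.

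With so few colors, conditioning on part of a coloring can freeze the rest. We reveal colors in an order that avoids this, and prove approximate tensorization of entropy through a hypercontractive inequality for each level of the graph.
\end{abstract}

\section{Introduction}

Sampling a uniformly random proper $k$-coloring of a graph is a standard test case for the Markov chain Monte Carlo method. The most studied chain is the (heat-bath) Glauber dynamics. Each step picks a random vertex and gives it a random color among those that none of its neighbors has. The mixing time is the number of steps needed, from the worst starting coloring, to come within variation distance $1/4$ of the uniform distribution.

On graphs with $n$ vertices and maximum degree $\Delta$, the mixing time is conjectured to be $O(n\log n)$ as soon as $k\ge\Delta+2$. Jerrum \cite{Jerrum} proved rapid mixing for $k>2\Delta$. After a long line of improvements, Yang \cite{Yang} recently obtained polynomial mixing for $k\ge(1+1/e+\eps)\Delta$ and large $\Delta$. With fewer than $\Delta+2$ colors the chain can be disconnected.

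Sparse graphs can be colored at random with far fewer colors. On the regular tree the relevant point is the reconstruction threshold $k=(1+o(1))\Delta/\ln\Delta$ \cite{BVVW,Sly}. Tetali, Vera, Vigoda and Yang \cite{TVVY} showed that for $k=c\Delta/\ln\Delta$ the mixing time on the complete tree is $n^{1+o(1)}$ if $c\ge1$ and $n^{1/c+o(1)}$ if $c<1$, where $o(1)\to0$ as $\Delta\to\infty$. Sly and Zhang \cite{SZ} proved $O(n\log n)$ mixing on the complete tree throughout the non-reconstruction regime, for large fixed $k$. See Galanis and Zhang \cite{GalanisZhang} for the corresponding question on sparse random graphs.

For planar graphs, Hayes \cite{Hayes} proved $O(n\log n)$ mixing for $k\ge\Delta+O(\sqrt\Delta)$. Hayes, Vera and Vigoda \cite{HVV} then went below the maximum degree. For large $\Delta$ and $k>100\Delta/\log\Delta$ they proved that the Glauber dynamics mixes in $O(n^3\log^9n)$ steps, and that a chain which scans the graph level by level mixes in $O(n\log n\log\Delta)$ updates. They obtained $O(n\log n)$ for the Glauber dynamics under the extra assumption that $\Delta$ is at least polylogarithmic in $n$. To our knowledge these are still the best results for planar graphs with $k<\Delta$. Our main theorem shows that planar graphs behave as well as trees.

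\begin{theorem}\label{thm:planar}
There is an absolute constant $C$, and for every $\eps\in(0,1/2]$ there is $\Delta_0$, such that the following holds. For every planar graph with $n$ vertices and maximum degree $\Delta\ge\Delta_0$, and every $k\ge(1+\eps)\Delta/\ln\Delta$, the Glauber dynamics has mixing time at most $C\eps^{-1}n\ln n$.
\end{theorem}

The order $n\log n$ is optimal for each fixed $\Delta$ by Hayes and Sinclair \cite{HS}. The factor $1+\eps$ cannot be replaced by $1-\eps$, by the result of \cite{TVVY} quoted above.

We use planarity only through degeneracy. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Planar graphs are $5$-degenerate, and every proper minor-closed class has bounded degeneracy. Theorem \ref{thm:planar} follows from the next statement; approximate tensorization is defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:general}
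For every $\eps\in(0,1/2]$ there is $k_0$ such that the following holds for all $k\ge k_0$. Let $G$ have $n$ vertices, maximum degree at most $(1-\eps)k\ln k$ and degeneracy at most $k^{\eps^2/10^4}$. Then the uniform distribution on $k$-colorings of $G$ satisfies approximate tensorization of entropy with constant $401/\eps$, and the Glauber dynamics has mixing time at most $\lceil401\eps^{-1}n\ln(8n\ln k)\rceil$.
\end{theorem}

On trees of bounded degree the mixing time stays polynomial below the threshold \cite{LM}. Hayes, Vera and Vigoda raised the problem of proving the same for planar graphs with constant $k\ll\Delta$. Guo and Zhang \cite{GuoZhang} have since shown that approximately counting $k$-colorings of planar graphs is NP-hard for every $k\ge4$. A short reduction to the Potts model gives an unconditional negative answer, with the number of colors within a factor $2+o(1)$ of Theorem \ref{thm:planar}.

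\begin{theorem}\label{thm:slow}
For every $\eps\in(0,1/2)$ there is $\Delta_0$ such that, for all fixed $\Delta\ge\Delta_0$ and $6\le k\le(1/2-\eps)\Delta/\ln\Delta$, there are arbitrarily large planar graphs of maximum degree at most $\Delta$ on which the Glauber dynamics is ergodic and has mixing time $\exp(\Omega(\sqrt n))$.
\end{theorem}

The usual routes to optimal mixing need control of the distribution under arbitrary pinnings. When $k<\Delta$ a pinning can freeze everything. We therefore split the graph into levels, so that most neighbors of a vertex lie below it, and reveal the coloring from the top down. The main step shows that the entropy of one level is at most its local entropy, up to a constant factor, plus a small fraction of the entropy of the next few levels. We derive this from a hypercontractive inequality for an operator that recolors the level. To prove that inequality we show that its extremal function is constant. This requires a form of correlation decay which holds even though some vertices are frozen.

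Several ingredients come from earlier work. Level sets, and the device of closing a set under ``heavy'' parents, are from \cite{HVV}, although our levels are built differently. Decomposing entropy by levels follows the work of Martinelli, Sinclair and Weitz \cite{MSW} on trees, and the link between hypercontractivity and entropy goes back to Ahlswede and G\'acs \cite{AG}. Our local uniformity lemma is a weighted version of the counting argument of Rosenfeld \cite{Rosenfeld}, as applied to sparse graphs by Hurley and Pirot \cite{HP}. The recursion that changes one list at a time is that of Goldberg, Martin and Paterson \cite{GMP} and Gamarnik and Katz \cite{GK}. Proving entropy inequalities by bounding the Lipschitz constant of an extremizer is an idea of Caputo, M\"unch and Salez \cite{CMS}; see also \cite{CS,SY}.

Section \ref{sec:prelim} fixes notation and deduces Theorem \ref{thm:planar} from Theorem \ref{thm:general}. Section \ref{sec:levels} constructs the levels. Section \ref{sec:setup} states the hypercontractive inequality and derives Theorem \ref{thm:general} from it. Sections \ref{sec:uniformity} and \ref{sec:decay} establish local uniformity and decay of influences, which Section \ref{sec:hyper} uses to prove the inequality. Theorem \ref{thm:slow} is proved in Section \ref{sec:slow}.

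\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

Let $G=(V,E)$, let $\Omega$ be its set of proper colorings with colors $[k]=\{1,\dots,k\}$, and let $\pi$ be uniform on $\Omega$. We write $N(v)$ for the neighbors of $v$ and $N(S)=\bigcup_{v\in S}N(v)$. A real function of a color assignment is \emph{$\theta$-Lipschitz} if changing one color changes it by at most $\theta$.

A $d$-degenerate graph has an acyclic orientation in which every vertex has at most $d$ in-neighbors. We fix one, and call in-neighbors \emph{parents} and out-neighbors \emph{children}. Coloring greedily, parents first, shows that $G$ can be properly colored from any lists of size greater than $d$.

\subsection{Relative Entropy and Mixing Time}

Let $\KL(\nu\|\mu)=\E_\nu\ln(\nu/\mu)$. We use the standard inequality
\begin{equation}\label{eq:DV}
\E_\nu f\le\KL(\nu\|\mu)+\ln\E_\mu e^f.
\end{equation}
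Given a distribution $\nu$ on $\Omega$ and disjoint $A,B\subseteq V$, let $\cH(A\mid B)$ be the relative entropy of the conditional law of $\sigma(A)$ given $\sigma(B)$ under $\nu$, with respect to the same conditional law under $\pi$, averaged over $\sigma(B)\sim\nu$. The chain rule reads $\cH(A\cup A'\mid B)=\cH(A\mid B)+\cH(A'\mid A\cup B)$. If $U$ is an independent set, its colors are conditionally independent under $\pi$ given the others. Tensorization of entropy for product measures then gives
\begin{equation}\label{eq:product}
\cH(U\mid V\setminus U)\le\sum_{v\in U}\cH(v\mid V\setminus v).
\end{equation}
We say that $\pi$ satisfies \emph{approximate tensorization of entropy} with constant $C$ if, for all $\nu$,
\[
\KL(\nu\|\pi)\le C\sum_{v\in V}\cH(v\mid V\setminus v).
\]
This has a well-known consequence. Recoloring $v$ decreases $\KL(\nu\|\pi)$ by exactly $\cH(v\mid V\setminus v)$. By convexity, a step of the Glauber dynamics multiplies the relative entropy by at most $1-1/(Cn)$. The initial value is at most $n\ln k$, so Pinsker's inequality gives
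\begin{equation}\label{eq:mix}
\Tmix\le\lceil Cn\ln(8n\ln k)\rceil.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:planar}, assuming Theorem \ref{thm:general}]
If $k>3\Delta$, Jerrum's coupling \cite{Jerrum} gives $O(n\log n)$ mixing with an absolute constant. Otherwise $k\le3n$. For large $\Delta$, the hypothesis on $k$ implies $\Delta\le(1-\eps/2)k\ln k$. Apply Theorem \ref{thm:general} with $\eps/2$ in place of $\eps$.
\end{proof}

\subsection{Parameters}

Until the end of Section \ref{sec:hyper} we fix $\eps$ and $G$ as in Theorem \ref{thm:general}, and set
\[
\Delta=(1-\eps)k\ln k,\qquad d=\lfloor k^{\eps^2/10^4}\rfloor,\qquad \gamma=\eps/10,\qquad M=\lceil80/\eps\rceil,
\]
\[
D=k^{\eps/20},\qquad \lambda=D^5,\qquad L=D^{10}=k^{\eps/2},\qquad \vartheta=\ln^3k,\qquad a=\sum_{i=0}^{M+1}d^{\,i}.
\]
All inequalities are asserted for $k$ large in terms of $\eps$, and $o(1)$ terms are uniform in $G$. In particular $a\le D^{1/4}$, and any power of $\ln k$ with exponent depending only on $\eps$ is smaller than $D$.

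Let $\Desc(v)$ be the set of vertices reachable from $v$ by at most $M+1$ steps from parent to child. Each vertex belongs to $\Desc(v)$ for at most $a$ vertices $v$.

\section{Level Sets}\label{sec:levels}

\begin{lemma}\label{lem:levels}
There is a function $\ell:V\to\{0,1,2,\dots\}$ such that, with $V_j=\{v:\ell(v)\ge j\}$:
\begin{enumerate}[(a)]
\item adjacent vertices have levels differing by at most $M$;
\item if $\ell(v)\le j$, then $v$ has at most $D$ neighbors in $V_j$;
\item if $\ell(v)\le j$, then $|\Desc(v)\cap N(V_j)|\le\Delta D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $V_0=V$ and $V_j=\emptyset$ for $j\ge1$. Say that $v$ is \emph{forced} into $V_j$, for $j\ge1$, if
\[
v\in V_{j+1},\quad\text{or}\quad v\in N(V_{j+M}),\quad\text{or}\quad|N(v)\cap V_{j-1}|>D,\quad\text{or}\quad|\Desc(v)\cap N(V_{j-1})|>\Delta D.
\]
Add forced vertices one at a time. We claim that $|V_j|\le nD^{-j/2}$ for all $j$ throughout.

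A vertex meeting the third condition has more than $D-d$ children in $V_{j-1}$. So there are at most $d|V_{j-1}|/(D-d)\le2a|V_{j-1}|/D$ such vertices. At most $a\cdot\Delta|V_{j-1}|/(\Delta D)$ vertices meet the fourth condition. The conditions are monotone, so after an addition to $V_j$ all its members are forced by the other sets, which satisfy the claim. Hence
\[
|V_j|\le nD^{-j/2}\left(D^{-1/2}+\Delta D^{-M/2}+3aD^{-1/2}\right)\le nD^{-j/2},
\]
using $D^{M/2}\ge k^2$ and $a\le D^{1/4}$.

The process therefore stops, with nested sets of which only finitely many are nonempty. Let $\ell(v)=\max\{j:v\in V_j\}$. Properties (a)--(c) hold because every forced vertex has been added.
\end{proof}

Use a proper $(d+1)$-coloring of $G$ to split each level into $d+1$ independent sets, some possibly empty. List the resulting \emph{classes} as $U_1,U_2,\dots$, from the highest level to the lowest. By (a), each edge joins classes whose indices differ by less than $q_0:=(M+1)(d+1)$.

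\section{Entropy Argument: Setup}\label{sec:setup}

\subsection{Recoloring One Class}

Fix a class $U=U_i$, and let $j$ be its level. Let $S$ be the union of the earlier classes and $W$ the union of the later ones, and put $X=W\cap N(V_j)$. Then $S\cup U\subseteq V_j$. By Lemma \ref{lem:levels}, each vertex of $U\cup W$ has at most $D$ neighbors in $S\cup U$, and
\begin{equation}\label{eq:Xlevels}
\ell(x)\le j\quad(x\in W),\qquad\qquad \ell(x)\ge j-M\quad(x\in X).
\end{equation}
This notation is kept through Section \ref{sec:hyper}.

Fix a proper coloring of $S$ and let $\mu$ be $\pi$ conditioned on it. For $x\in U\cup W$, let $\cL_0(x)$ be the set of colors absent from $N(x)\cap S$. We write a sample from $\mu$ as $(\tau,\xi)$, where $\tau$ colors $U$ and $\xi$ colors $W$. The marginal $\mu_U$ of $\tau$ is positive on all of $\Omega_U=\prod_{u\in U}\cL_0(u)$, because the lists left on $W$ have more than $d$ colors.

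For any $\xi\in[k]^W$, proper or not, and $u\in U$, define
\[
A_u=A_u(\xi)=\cL_0(u)\setminus\xi(N(u)\cap W),\qquad\zeta_u=\zeta_u(\xi)=\frac{\lambda}{|A_u|+\lambda}.
\]
Let $K_\xi$ be the following Markov kernel on $\Omega_U$. Independently, each $u$ keeps its color with probability $\zeta_u$, and otherwise takes a uniform color from $A_u$. That is,
\[
K_\xi(\tau,y)=\prod_{u\in U}K_{\xi,u}(\tau_u,y_u),\qquad K_{\xi,u}(c,c')=\frac{\ind{c'\in A_u}+\lambda\ind{c'=c}}{|A_u|+\lambda}.
\]
The laziness makes the kernel vary slowly with $\xi$ even when $u$ is frozen. The kernel is reversible:
\begin{equation}\label{eq:rev}
\mu(\tau,\xi)K_\xi(\tau,y)=\mu(y,\xi)K_\xi(y,\tau).
\end{equation}
For a function $g$ on $\Omega_U$ write $Kg(\tau,\xi)=\sum_yK_\xi(\tau,y)g(y)$. Set
\[
\alpha=1+200/\eps,\qquad s=\lceil2\alpha q_0\rceil,
\]
so that $2\le s\le D$. The following is our main lemma. Norms are taken with respect to $\mu$.

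\begin{lemma}\label{lem:hyper}
For every $g:\Omega_U\to[0,\infty)$ we have $\|Kg\|_s\le\|g\|_\alpha$.
\end{lemma}

We prove Lemma \ref{lem:hyper} in Section \ref{sec:hyper}. First we show that it implies the theorem.

\subsection{Proof of Theorem \ref{thm:general}}

By continuity we may assume that $\nu$ has full support. Let $H_i=\cH(U_i\mid U_1\cup\dots\cup U_{i-1})$, with $H_i=0$ beyond the last class. Then $\KL(\nu\|\pi)=\sum_iH_i$.

Fix $i$ and a coloring of $S$, and let $\nu'$ be $\nu$ conditioned on that coloring. Put $g=(\nu'_U/\mu_U)^{1/\alpha}$. Then $\|g\|_\alpha=1$ and
\begin{equation}\label{eq:split}
\frac1\alpha\KL(\nu'_U\|\mu_U)=\E_{\nu'}\ln\frac{g}{Kg}+\E_{\nu'}\ln Kg.
\end{equation}

Given $\xi$, the law of $\tau$ under $\mu$ is uniform on $\prod_uA_u$. On this set $K_\xi$ is a convex combination of the operators $P_{U'}$ that average over the colors of a subset $U'\subseteq U$. Each ratio $g/P_{U'}g$ has mean $1$, so convexity of $1/x$ gives $\E_\mu[g/Kg\mid\xi]\le1$. By \eqref{eq:DV} applied conditionally on $\xi$, the first term on the right of \eqref{eq:split} is at most $\E_{\nu'}\KL(\nu'(\cdot\mid\xi)\|\mu(\cdot\mid\xi))$.

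The function $Kg$ depends only on the colors of $B=U_i\cup\dots\cup U_{i+q_0-1}$. By \eqref{eq:DV} and Lemma \ref{lem:hyper},
\[
s\,\E_{\nu'}\ln Kg\le\KL(\nu'_B\|\mu_B)+\ln\E_\mu(Kg)^s\le\KL(\nu'_B\|\mu_B).
\]
Averaging \eqref{eq:split} over the coloring of $S$ and using the chain rule, we get
\[
H_i\le\alpha\,\cH(U_i\mid V\setminus U_i)+\frac\alpha s\left(H_i+\dots+H_{i+q_0-1}\right).
\]
Sum over $i$. Since $\alpha q_0/s\le1/2$, inequality \eqref{eq:product} yields
\[
\KL(\nu\|\pi)\le2\alpha\sum_{v\in V}\cH(v\mid V\setminus v).
\]
Finally $2\alpha\le401/\eps$, and the mixing bound is \eqref{eq:mix}.\qed

\section{Local Uniformity}\label{sec:uniformity}

We need to work with list colorings of subgraphs of $G[W]$, under a weight that may depend on all of $W$.

An \emph{instance} $I$ consists of a set $\Lambda\subseteq W$ of \emph{free} vertices, a list $\cL(x)\subseteq[k]$ for each free $x$, and a \emph{value} in $[k]$ for each \emph{removed} vertex, that is, each vertex of $W\setminus\Lambda$. Its configurations are the $\xi\in[k]^W$ that take the given values on $W\setminus\Lambda$ and restrict to a proper list coloring of $G[\Lambda]$. Values put no constraint on the free vertices. They matter only as arguments of the weight.

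For a weight $F:[k]^W\to[0,\infty)$, let $Z_F(I)$ be the sum of $F$ over the configurations of $I$, and let $\Pr_{I,F}$ and $\E_{I,F}$ refer to the normalized measure. We omit $F$ when $F=1$. We write $I-v{:}c$ for the instance obtained by removing $v$ with value $c$ and leaving the other lists unchanged.

Let $m=\lfloor\gamma k/2\rfloor$. The \emph{load} of a free vertex is
\[
\load(x)=k-|\cL(x)|+\#\{\text{free parents of }x\}.
\]
An instance is \emph{safe} if all loads are at most $m$. A weight is \emph{admissible} if it is a nonnegative linear combination of functions
\begin{equation}\label{eq:simple}
e^{h(\xi)}\,\ind{\xi(x)\notin R(x)\text{ for all }x\in W},
\end{equation}
where $h$ is $\gamma$-Lipschitz and $|R(x)|\le\gamma k/2$ for all $x$.

\begin{lemma}\label{lem:unif}
Let $I$ be safe and let $F$ be admissible with $Z_F(I)>0$.
\begin{enumerate}[(i)]
\item If $v\in V\setminus\Lambda$ and $T\subseteq[k]$ has at least $(1-\gamma)k$ colors, then $\E_{I,F}|T\setminus\xi(N(v)\cap\Lambda)|\ge2L$.
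\item If $v\in\Lambda$ and $c\in[k]$, then $Z_F(I)\ge L\,Z_F(I-v{:}c)$. In particular $\Pr_{I,F}[\xi(v)=c]\le1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying (i) by $Z_F(I)$, both inequalities are linear in $F$. So we may take $F$ of the form \eqref{eq:simple} and absorb the sets $R(x)$ into the lists. It thus suffices to treat $F=e^h$ and all instances whose lists have at least $(1-\gamma)k$ colors. We use induction on $|\Lambda|$; the case $\Lambda=\emptyset$ is trivial.

For (ii), apply (i) to $I-v{:}c$ with $T=\cL(v)$. Summing over the color of $v$ gives $Z_F(I)\ge2Le^{-\gamma}Z_F(I-v{:}c)$, as required. Summing over the color of a free vertex $w$ in the same way, (ii) shows that for all $\theta>0$
\begin{equation}\label{eq:fewcolors}
\Pr\nolimits_{I,F}\big[\,|\cL(w)\setminus\xi(N(w)\cap\Lambda)|\le\theta\,\big]\le\frac{\theta e^\gamma Z_F(I-w{:}c)}{Z_F(I)}\le\frac{2\theta}L.
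\end{equation}

For (i), let $N_0=N(v)\cap\Lambda$, $\theta_1=d\ln^2k$ and $\theta_2=L/\ln^2k$. Let $N_1$ consist of the vertices of $N_0$ with at most $\theta_1$ neighbors in $N_0$. As $G[N_0]$ has at most $d\Delta$ edges, $|N_0\setminus N_1|\le2k/\ln k$.

Reveal the colors of $\Lambda\setminus N_1$. For $w\in N_1$, let $B_w$ be the set of colors in $\cL(w)$ not used by its revealed neighbors, and let $N_2=\{w\in N_1:|B_w|>\theta_2\}$. By \eqref{eq:fewcolors} and Markov's inequality, with probability at least $1/2$ we have $|N_1\setminus N_2|\le4k/\ln k$. Assume this holds, and reveal the colors of $N_1\setminus N_2$ too. The set $T'=T\setminus\xi(N_0\setminus N_2)$ has at least $(1-\gamma-o(1))k$ colors.

Whatever the colors of the other vertices of $N_2$, a vertex $w\in N_2$ has color $c$ with probability at most
\[
b_w(c)=\frac{e^\gamma\,\ind{c\in B_w}}{|B_w|-\theta_1}.
\]
Since $\theta_1=o(\theta_2)$, we have $b_w(c)=o(1)$ and $\sum_cb_w(c)\le e^\gamma+o(1)$. By Jensen's inequality, the conditional expected number of colors of $T'$ absent from $N_2$ is at least
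\[
\sum_{c\in T'}\prod_{w\in N_2}(1-b_w(c))\ge|T'|\exp\left(-\frac{(e^\gamma+o(1))\Delta}{|T'|}\right)\ge\frac k2\,k^{-(1+3\gamma)(1-\eps)}\ge\frac12k^{0.7\eps}.
\]
The unconditional expectation is therefore at least $k^{0.7\eps}/4\ge2L$.
\end{proof}

\section{Decay of Influences}\label{sec:decay}

\subsection{Comparing Weighted and Unweighted Marginals}

Call $\psi:W\to(0,\infty)$ \emph{balanced} if every $x\in W$ satisfies $\psi(w)\le D\psi(x)$ for all its neighbors $w\in W$, and $\psi(w)\le\psi(x)/\vartheta$ for all but at most $2D$ of them. By Lemma \ref{lem:levels}, any positive multiple of $\vartheta^{\ell(x)}$ is balanced. The next lemma says that if the direct dependence of a weight on each vertex is bounded by a balanced function, then so is its effect on the marginals. Let $r(I)$ be the number of removed vertices of $I$.

\begin{lemma}\label{lem:compare}
Let $F>0$ be admissible and let $\psi$ be balanced. Assume that
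\begin{itemize}
\item[$(*)$] for every safe instance $I$ and every removed vertex $x$ with $\psi(x)<1$, changing the value of $x$ changes $\ln Z_F(I)$ by at most $2^{r(I)}\psi(x)$.
\end{itemize}
Let $I$ be an instance with no removed vertices, in which each list misses at most $D^3$ colors. Let $v\in W$ satisfy $\psi(v)\le1/(4\ln k)$. Then for each color $c$, the marginals $p=\Pr_I[\xi(v)=c]$ and $\tp=\Pr_{I,F}[\xi(v)=c]$ satisfy
\[
|\tp-p|\le\psi(v)\left(4p\ln k+2k^{-2}\right).
\]
\end{lemma}

The proof measures errors on the scale $\varphi(x)=x\ln(1/x)$, with $\varphi(0)=0$. The reason is that a color likely to appear on many neighbors of $v$ transmits a large influence, but is then exponentially unlikely at $v$. We will use
\begin{equation}\label{eq:phi}
\varphi(x)\le2x\ln k+k^{-2}\qquad(0\le x\le1),
\end{equation}
which follows from $\ln(1/(xk^2))\le1/(xk^2)$.

\begin{proof}[Proof of Lemma \ref{lem:compare}]
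For a safe instance $I$ define
\[
\chi(I)=\sum_{x\in\Lambda}\max\{\load(x)-m/2,\,0\},\qquad\Phi(I)=2^{\,r(I)+\chi(I)/d}\ge1.
\]
Let $p(c)$ and $\tp(c)$ be the two marginals at a free vertex $v$, and let $P(c)=\max\{p(c),\tp(c)\}$. Lemma \ref{lem:unif} gives $P(c)\le1/L$. We prove by induction on $|\Lambda|$ that, for all safe $I$, all $v\in\Lambda$ and all $c$,
\begin{equation}\label{eq:ind}
|\tp(c)-p(c)|\le\Phi(I)\,\psi(v)\,\varphi(P(c)).
\end{equation}
This suffices. The instance in the lemma has $\Phi(I)=1$, so \eqref{eq:ind}, \eqref{eq:phi} and $P\le p+|\tp-p|$ give
\[
|\tp-p|\le\psi(v)(2p\ln k+k^{-2})+\tfrac12|\tp-p|.
\]

Put $B=\Phi(I)\psi(v)$. If $B\ge1$ or $c\notin\cL(v)$, then \eqref{eq:ind} is trivial. So assume $B<1$ and consider only colors in $\cL(v)$.

For $Q\subseteq\Lambda$, let $\ch_Q(x)$ count the children of $x$ in $Q$. Start with $Q=\{v\}$. While some $x\in\Lambda\setminus Q$ has $\load(x)+\ch_Q(x)>m$, add it to $Q$. Each added vertex has a child in $Q$, so $G[Q]$ is connected. Let $q$ be the final size of $Q$.

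A \emph{successor} of $I$ is an instance $J$ obtained by removing $Q$, with any values, and deleting from each remaining list at most one color per neighbor in $Q$. Removing a parent lowers the load by one, which offsets the deleted color. So the load of $x$ in $J$ is at most $\load(x)+\ch_Q(x)\le m$, and $J$ is safe. We have $\sum_x\ch_Q(x)\le dq$, and each $x\in Q\setminus\{v\}$ has $\load(x)+\ch_Q(x)>m$. Hence $\chi(J)\le\chi(I)+dq-(q-1)m/2$. As $m/d\ge\sqrt k$, it follows that
\begin{equation}\label{eq:Phi}
\Phi(J)\le4\Phi(I)\quad\text{if }q=1,\qquad\qquad\Phi(J)\le k^{-10q}\Phi(I)\quad\text{if }q\ge2.
\end{equation}

\medskip\noindent\emph{Case 1: $q=1$.}
Let $w_1,w_2,\dots$ be the free neighbors of $v$. Consider the successor obtained from $I-v{:}c$ by deleting $c$ from the lists of $w_1,\dots,w_{i-1}$. Let $p_{c,i}$ and $\tp_{c,i}$ be the unweighted and weighted probabilities that $w_i$ has color $c$ in it, and let $P_{c,i}$ be the larger one. Then
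\begin{equation}\label{eq:telescope}
p(c)=\frac{Z(I-v{:}c)}{Z(I)}\prod_i(1-p_{c,i}),\qquad\tp(c)=\frac{Z_F(I-v{:}c)}{Z_F(I)}\prod_i(1-\tp_{c,i}).
\end{equation}
Both fractions are at most $1$ by Lemma \ref{lem:unif}(ii). So at least one of $\sum_ip_{c,i}$ and $\sum_i\tp_{c,i}$ is at most $\ln(1/P(c))$. Writing $E_c=\sum_i|\tp_{c,i}-p_{c,i}|$, we obtain
\[
\sum_iP_{c,i}\le\ln\frac1{P(c)}+E_c.
\]
By induction and \eqref{eq:Phi}, the $i$th term of $E_c$ is at most $4\Phi(I)\psi(w_i)\varphi(P_{c,i})$. Treat the at most $2D$ exceptional neighbors using $P_{c,i}\le1/L$, and the others using \eqref{eq:phi}. This gives
\[
E_c\le4B\left[2D^2\varphi(1/L)+\frac{2\ln k\,\big(\ln(1/P(c))+E_c\big)+1}{\vartheta}\right].
\]
The coefficient of $E_c$ on the right is below $1/2$. Therefore $E_c\le20B\ln(1/P(c))/\ln^2k$.

Fix a color $c_0$ and set
\[
\delta_c=\ln\frac{Z_F(I-v{:}c)}{Z_F(I-v{:}c_0)}+\sum_i\ln\frac{1-\tp_{c,i}}{1-p_{c,i}}.
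\]
By \eqref{eq:telescope}, $\tp(c)/p(c)$ is a constant multiple of $e^{\delta_c}$. Since $\psi(v)\le B<1$, assumption $(*)$ applies, and
\[
|\delta_c|\le2^{r(I)+1}\psi(v)+2E_c\le2B+\frac{40B\ln(1/P(c))}{\ln^2k}.
\]
For positive $x,x'$ we have $|x-x'|\le\max\{x,x'\}\,|\ln(x/x')|$. Hence
\[
|\tp(c)-p(c)|=\Big|\sum_{c'}\big(\tp(c)p(c')-p(c)\tp(c')\big)\Big|\le P(c)\sum_{c'}P(c')\big(|\delta_c|+|\delta_{c'}|\big).
\]
Now $\sum_{c'}P(c')\le2$, and $\sum_{c'}\varphi(P(c'))\le4\ln k+1$ by \eqref{eq:phi}. So
\[
|\tp(c)-p(c)|\le BP(c)\left(9+\frac{80\ln(1/P(c))}{\ln^2k}\right)\le B\varphi(P(c)),
\]
where the last step uses $\ln(1/P(c))\ge\ln L$.

\medskip\noindent\emph{Case 2: $q\ge2$.}
Write $\Gamma(J)=\ln(Z_F(J)/Z(J))$. Every $x\in W$ in or adjacent to $Q$ is within distance $q$ of $v$ in $G[W]$, so $\psi(x)\le D^q\psi(v)$. By \eqref{eq:Phi}, every successor $J$ satisfies
\[
\Phi(J)\psi(x)\le k^{-9q}B<1
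\]
for such $x$. By $(*)$, changing the value of one vertex of $Q$ changes $\Gamma(J)$ by at most $k^{-9q}B$. Deleting a color from the list of a free neighbor of $Q$ adds $\ln\frac{1-\tp'}{1-p'}$ to $\Gamma(J)$, where $p',\tp'$ are the marginals of that color there. By induction this is at most $2k^{-9q}B$ in absolute value.

For a proper list coloring $\eta$ of $Q$, let $I^\eta$ be the successor obtained by conditioning on $\eta$. We can pass from any $I^\eta$ to any $I^{\eta'}$ through successors: restore at most $q\Delta$ colors, change at most $q$ values, and delete at most $q\Delta$ colors. Thus
\[
|\Gamma(I^\eta)-\Gamma(I^{\eta'})|\le(4q\Delta+q)k^{-9q}B\le B.
\]
The ratio $\tp(c)/p(c)$ is a quotient of two weighted averages of the numbers $e^{\Gamma(I^\eta)}$, so it lies in $[e^{-B},e^B]$. Therefore $|\tp(c)-p(c)|\le BP(c)\le B\varphi(P(c))$.
\end{proof}

\subsection{No Color Is Too Unlikely}

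Let $\cP$ be the set of pairs $(I,h)$ with the following properties:
\begin{itemize}
\item $I$ has no removed vertices, its lists miss at most $D^3$ colors on $X$, and they equal $[k]$ off $X$;
\item $h$ depends only on $\xi(X)$ and is $(1/D)$-Lipschitz.
\end{itemize}
For $w\in W$, let $\beta(w)$ be the supremum of $\Pr_{I,e^h}[\xi(w)=c]$ over $(I,h)\in\cP$ and $c\in[k]$. Lemma \ref{lem:unif} gives $\beta(w)\le1/L$. We need the much better bound $O(1/k)$ on average over a neighborhood. This is the purpose of Lemma \ref{lem:levels}(c).

\begin{lemma}\label{lem:flat}
Every $v\in U$ satisfies $\sum_{w\in N(v)\cap W}\beta(w)\le3\ln k$. Consequently, if $(I,h)\in\cP$ and each list of $I$ misses at most $D^3-1$ colors, then for every color $c$
\begin{equation}\label{eq:avail}
\Pr\nolimits_{I,e^h}[c\notin\xi(N(v)\cap W)]\ge k^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
For $w\in W$, let $Y_w$ consist of $w$ and all vertices reachable from it in $G[W]$ by steps that go to a child of strictly lower level. We first show that
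\begin{equation}\label{eq:beta}
\beta(w)\le\frac2k+\frac{D^3}L\sum_{x\in X\cap Y_w}\beta(x).
\end{equation}
Fix $(I,h)\in\cP$ and $c$. Define
\[
\psi(x)=\begin{cases}\vartheta^{\ell(x)-j-1}&x\in Y_w,\\ \vartheta^{\ell(x)-j+M}&x\in W\setminus Y_w.\end{cases}
\]
Its values at adjacent vertices differ by a factor of at most $\vartheta^{2M+1}\le D$. If $x'$ is a child of $x$ at a lower level, then $\psi(x')\le\psi(x)/\vartheta$, because $x\in Y_w$ implies $x'\in Y_w$. All but $D+d$ neighbors of $x$ are of this kind, so $\psi$ is balanced. By \eqref{eq:Xlevels} we have $\psi\ge1$ on $X\setminus Y_w$, $\psi\ge\vartheta^{-M-1}\ge1/D$ on $X$, and $\psi(w)\le1/\vartheta$.

For $\theta>0$ consider the admissible weight
\[
F(\xi)=e^{h(\xi)}\big(\theta+\ind{\xi(x)\in\cL(x)\text{ for all }x\in X\setminus Y_w}\big).
\]
If $\psi(x)<1$, then $F$ depends on $\xi(x)$ only through $h$, so $(*)$ holds. Apply Lemma \ref{lem:compare} to the instance with all lists equal to $[k]$, where $p=1/k$ by symmetry, and let $\theta\to0$. We find that, under the weight $e^h$ and with only the lists on $X\setminus Y_w$ imposed, $w$ has color $c$ with probability at most $2/k$.

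Now impose the lists on $X\cap Y_w$ by deleting one color at a time. All intermediate pairs lie in $\cP$. Deleting $c'$ at $x$ increases the probability of $\xi(w)=c$ by at most
\[
\Pr[\xi(x)=c']\cdot\Pr[\xi(w)=c\mid\xi(x)\ne c']\le\beta(x)/L.
\]
This proves \eqref{eq:beta}.

Let $Y$ be the union of the sets $Y_w$ over the children $w\in W$ of $v$, and let $\Sigma=\sum_{x\in X\cap Y}\beta(x)$. If $x\in X\cap Y_w$, then by \eqref{eq:Xlevels} there is a directed path from $w$ to $x$ of length at most $M$. So each $x\in X$ lies in at most $a$ of the sets $Y_w$, $w\in W$. Also $X\cap Y\subseteq\Desc(v)\cap N(V_j)$, and hence $|X\cap Y|\le\Delta D$.

Since $Y_w\subseteq Y$ for $w\in Y$, summing \eqref{eq:beta} over $w\in X\cap Y$ gives $\Sigma\le2\Delta D/k+(aD^3/L)\Sigma$. Thus $\Sigma\le4D\ln k$. Summing \eqref{eq:beta} over the children of $v$ in $W$ now gives at most
\[
\frac{2\Delta}k+\frac{aD^3}L\Sigma\le2\ln k+o(1).
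\]
The parents of $v$ contribute at most $d/L$. This proves the first claim.

For \eqref{eq:avail}, delete $c$ from the lists on $N(v)\cap W\subseteq X$ one at a time. The probability in question is at least $\prod_{w\in N(v)\cap W}(1-\beta(w))\ge k^{-4}$.
\end{proof}

\section{Proof of Lemma \ref{lem:hyper}: Hypercontractivity}\label{sec:hyper}

\subsection{The Extremal Function}

By compactness, some $g\ge0$ maximizes $\|Kg\|_s$ subject to $\|g\|_\alpha=1$. It suffices to show that $g$ is constant. Define
\[
\Psi=(Kg)^{s-1},\qquad F_y(\xi)=\sum_{\tau\in\Omega_U}K_\xi(y,\tau)\Psi(\tau,\xi),\qquad\hg(y)=\sum_\xi\mu(\xi\mid y)F_y(\xi).
\]
For any $g'\ge0$ with $\|g'\|_\alpha=1$, reversibility \eqref{eq:rev} and H\"older's inequality give
\[
\E_\mu[g'\hg]=\E_\mu[(Kg')\Psi]\le\|Kg'\|_s\|Kg\|_s^{s-1}\le\|Kg\|_s^s=\E_\mu[g\hg].
\]
So $g$ maximizes $\E_\mu[g'\hg]$. By the equality case of H\"older's inequality,
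\begin{equation}\label{eq:EL}
\hg\text{ is a positive multiple of }g^{\alpha-1}.
\end{equation}

We record how the kernel depends on $\xi$. Take a product that contains, for each $u\in U$, some number $s_u\le s$ of factors $K_{\xi,u}(c,c')$ with fixed colors $c,c'\in\cL_0(u)$. The condition $c'\in A_u$ says that no neighbor of $u$ in $W$ has color $c'$. Multiplying out the numerators, the product is a nonnegative combination of functions \eqref{eq:simple} in which
\begin{equation}\label{eq:expand}
h=-\sum_{u\in U}s_u\ln(|A_u|+\lambda),\qquad|R(x)|\le sD,\qquad R(x)=\emptyset\text{ for }x\notin X.
\end{equation}
Changing one color changes at most $D$ of the numbers $|A_u|$, each by at most one. So $h$ depends only on $\xi(X)$ and is Lipschitz with constant $sD/\lambda\le D^{-3}$. Expanding the power in $\Psi$ shows that $F_y$ is a nonnegative combination of such products. In particular $F_y$ is admissible.

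\subsection{A First Bound on the Oscillation}

Let $y,y'\in\Omega_U$ differ only at $v$. By \eqref{eq:rev},
\[
\mu_U(y)\hg(y)=\sum_\tau\sum_\xi\omega_\tau(\xi)K_{\xi,v}(\tau_v,y_v),\qquad\omega_\tau(\xi)=\mu(\tau,\xi)\Psi(\tau,\xi)\prod_{u\ne v}K_{\xi,u}(\tau_u,y_u).
\]
The same formula holds for $y'$ with the same $\omega_\tau$. By \eqref{eq:expand}, $\omega_\tau$ is a nonnegative combination of laws $\Pr_{I,e^h}$ with $(I,h)\in\cP$, whose lists miss at most $D+sD\le D^3-1$ colors. Also $\ind{c\in A_v}/(2k)\le K_{\xi,v}(\tau_v,c)\le1$. So \eqref{eq:avail} gives
\[
\mu_U(y)\hg(y)\le2k^5\,\mu_U(y')\hg(y').
\]

Let $I_*$ be the instance with no removed vertices whose lists exclude the colors of the neighbors in $S$ and the colors $y_u$ of the neighbors $u\in U\setminus\{v\}$. As a function of $y_v$, the number $\mu_U(y)$ is proportional to $\Pr_{I_*}[y_v\notin\xi(N(v)\cap W)]$. Hence \eqref{eq:avail} also gives $\mu_U(y')\le k^4\mu_U(y)$. Together these show that $\hg(y)\le2k^9\,\hg(y')$.

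As $\Omega_U$ is a product set, $\hg$ and $g$ are therefore strictly positive. Let $\kappa$ be the least Lipschitz constant of $\ln g$. By \eqref{eq:EL}, $(\alpha-1)\kappa\le10\ln k$, so $\kappa\le\ln D$. Consequently
\begin{equation}\label{eq:t}
t:=e^\kappa-1\le\min\{D,\,D\kappa\}.
\end{equation}

\subsection{The Effect of a Single Change}

\begin{lemma}\label{lem:single}
Let $I$ be safe and $y\in\Omega_U$. Changing the value of one removed vertex, or one coordinate of $y$, changes $\ln Z_{F_y}(I)$ by at most $2^{r(I)}\cdot2tD^{-3}$.
\end{lemma}

\begin{proof}
Changing one coordinate of the argument multiplies $g$ by at most $1+t$. Hence, if the law of one coordinate in a product measure moves by variation distance $\theta$, the mean of $g$ is multiplied by at most $1+\theta t$.

Changing $\tau_u$ moves $K_{\xi,u}(\tau_u,\cdot)$ by at most $\zeta_u$. Changing $\xi(x)$ affects at most $D$ sets $A_u$. Each gains, loses or exchanges one color, which moves $K_{\xi,u}(\tau_u,\cdot)$ by at most $1/\lambda$. Thus $\Psi(\tau,\xi)$ is multiplied by at most $e^{st\zeta_u(\xi)}$ when $\tau_u$ changes, and by at most $e^{stD/\lambda}$ when $\xi(x)$ changes.

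Let $(y',\xi')$ arise from $(y,\xi)$ by one change. Put $U'=N(x)\cap U$ if the change is at $x\in W$, and $U'=\{u\}$ if it is at $u\in U$. Then $|U'|\le D$, and the product measures $K_\xi(y,\cdot)$ and $K_{\xi'}(y',\cdot)$ agree outside $U'$. Therefore
\[
F_{y'}(\xi')\le\exp\big(stD/\lambda+st\,\zeta(\xi)\big)F_y(\xi),\qquad\text{where }\zeta=\sum_{u\in U'}\zeta_u.
\]
Summing over configurations, $\ln Z_{F_y}(I)$ increases by at most
\begin{equation}\label{eq:single}
\frac{stD}\lambda+\ln\E_{I,F_y}e^{st\zeta}=\frac{stD}\lambda+st\int_0^1\E_{I,F^\theta}[\zeta]\,d\theta,\qquad F^\theta:=F_y\,e^{\theta st\zeta}.
\end{equation}
If $r(I)>\gamma k/2$, the trivial bound $\zeta\le D$ shows that this is at most $2tD^2$, which is enough.

Suppose $r(I)\le\gamma k/2$, and let $u\in U'$. Each $\zeta_u$ is $(1/\lambda)$-Lipschitz, and $(sD+stD+1)/\lambda\le\gamma$ by \eqref{eq:t}. So the weight $F^\theta/(|A_u|+\lambda)$ is admissible. Let $T$ be $\cL_0(u)$ minus the values of the removed neighbors of $u$. Then $|T|\ge(1-\gamma)k$ and $A_u=T\setminus\xi(N(u)\cap\Lambda)$. Lemma \ref{lem:unif}(i), applied to this weight, gives
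\[
1\ge\E_{I,F^\theta}\frac{|A_u|}{|A_u|+\lambda}\ge2L\;\E_{I,F^\theta}\frac1{|A_u|+\lambda}.
\]
Hence $\E_{I,F^\theta}\zeta_u\le\lambda/(2L)\le D^{-5}$, and \eqref{eq:single} is at most $2stD^{-4}\le2tD^{-3}$. The reverse change obeys the same bound.
\end{proof}

\subsection{Contraction}

Suppose that $\kappa>0$, and define the balanced function
\[
\psi(x)=2tD^{-3}\,\vartheta^{\ell(x)-j+M}\qquad(x\in W).
\]
By \eqref{eq:Xlevels} and \eqref{eq:t}, it is at least $2tD^{-3}$ on $X$, and everywhere at most $\psi_*:=2tD^{-3}\vartheta^M\le1/(4\ln k)$. The weight $F_y$ is positive and admissible, and depends only on $\xi(X)$. By Lemma \ref{lem:single} it satisfies $(*)$.

Let $y,y'$ differ only at $v$, and let $I_*$ be as above. Write $\Gamma_y(I)=\ln(Z_{F_y}(I)/Z(I))$. Then $\ln\hg(y)=\Gamma_y(I_y)$, where $I_y$ is obtained from $I_*$ by deleting $y_v$ from the lists on $N(v)\cap W$. Make these deletions one at a time. The deletion at $w$ adds $\ln\frac{1-\tp}{1-p}$ to $\Gamma_y$, where $p\le\beta(w)$ and $\tp$ are the current marginals of $y_v$ at $w$. By Lemmas \ref{lem:compare} and \ref{lem:flat},
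\[
|\ln\hg(y)-\Gamma_y(I_*)|\le\sum_{w\in N(v)\cap W}2\psi_*\left(4\beta(w)\ln k+2k^{-2}\right)\le26\,\psi_*\ln^2k.
\]
The same holds for $y'$. Lemma \ref{lem:single} gives $|\Gamma_y(I_*)-\Gamma_{y'}(I_*)|\le2tD^{-3}$. Using \eqref{eq:t}, we conclude that
\[
|\ln\hg(y)-\ln\hg(y')|\le52\,\psi_*\ln^2k+2tD^{-3}\le tD^{-2}\le\kappa/D.
\]
By \eqref{eq:EL} this means $(\alpha-1)\kappa\le\kappa/D$, a contradiction. So $g$ is constant and the maximum of $\|Kg\|_s$ is $1$. This proves Lemma \ref{lem:hyper}, and with it Theorems \ref{thm:general} and \ref{thm:planar}.\qed

\section{Slow Mixing with Fewer Colors}\label{sec:slow}

In this section we prove Theorem \ref{thm:slow}. We use the Edwards--Sokal coupling, planar duality and comparison of boundary conditions for the random-cluster model; see \cite{Grimmett}. We also use the following theorem \cite[Theorems 1.2 and 1.3]{DRT}, whose critical point was first identified in \cite{BD}. For the random-cluster model on $\mathbb Z^2$ with cluster weight $k\ge1$ and weight $z<\sqrt k$ per open edge, there is $c>0$ such that, under the wired measure on the ball of radius $N$, the center is connected to the boundary with probability at most $e^{-cN}$.

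Take the grid on $\{-3N,\dots,3N\}^2$ and replace each edge by $b=\lfloor\Delta/4\rfloor$ paths of length two. The resulting graph is planar, has maximum degree at most $\Delta$, and has $n=\Theta(N^2)$ vertices. It is $2$-degenerate. The Glauber dynamics on a $d$-degenerate graph is ergodic for $k\ge2(d+1)$ \cite[Theorem 2.1]{HVV}, so it is ergodic here.

Sum over the colors of the midpoints. The colors of the grid vertices then follow the ferromagnetic $k$-state Potts model, in which each monochromatic edge has weight
\[
1+z=\left(\frac{k-1}{k-2}\right)^b\ge e^{b/k}\ge\Delta^{(1+\eps)/2}>1+\sqrt k.
\]
In the Edwards--Sokal coupling, colors are constant on the clusters of a random-cluster configuration with edge weight $z$. The dual model has edge weight $k/z<\sqrt k$.

Consider the top, bottom, left and right halves of the box $\{-N,\dots,N\}^2$, with the coordinate axes chosen as dividing lines and excluded so that opposite halves are disjoint. If one of them has no open crossing in its long direction, then it has a dual-open crossing in its short direction. By the quoted theorem and a union bound, this has probability $e^{-\Omega(N)}$. Otherwise the four open crossings are connected to one another and have the same color.

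Let $R_c$ be the set of colorings in which all four halves are crossed in the long direction by grid paths of color $c$. Let $S_c\supseteq R_c$ be the set of colorings in which the box has both a horizontal and a vertical crossing of color $c$. The sets $S_c$ are disjoint, and $\sum_c\pi(R_c)\ge1-e^{-\Omega(N)}$. By symmetry, $1/(2k)\le\pi(S_1)\le1/k$ for large $N$.

A single update from $R_1$ stays in $S_1$, since it damages at most one horizontal and one vertical crossing. So the stationary flow out of $S_1$ is at most $\pi(S_1\setminus R_1)\le e^{-\Omega(N)}$. The conductance bound \cite[Chapter 7]{LPW} gives $\Tmix\ge e^{\Omega(N)}$.\qed

\section{Concluding Remarks}

The tensorization constant in Theorem \ref{thm:general} has the right order in $\eps$. Take a star with $\lfloor(1-\eps)k\ln k\rfloor$ leaves, and let $\nu$ be $\pi$ conditioned on the color of the center. Then $\KL(\nu\|\pi)=\ln k$. The leaves have zero local entropy, and that of the center is at most $\ln(1+2k^\eps)$ by Jensen's inequality. So the constant is at least $(1-o(1))/\eps$. We have made no attempt to optimize $k_0$.

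Two questions remain open. First, Theorem \ref{thm:planar} locates the threshold for $O(n\log n)$ mixing on planar graphs, but for fixed large $\Delta$ our results place the threshold for polynomial mixing only between $(1/2-o(1))\Delta/\ln\Delta$ and $(1+o(1))\Delta/\ln\Delta$. Second, it is natural to expect optimal mixing on $d$-degenerate graphs whenever $ke^{-\Delta/k}\ge dk^\eps$. We prove this only when $d$ is a small power of $k$. In particular, Theorem \ref{thm:general} does not contain the result of \cite{HVV} for large-degree graphs whose spectral radius is close to $\Delta$.

\end{document}
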